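\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\title{The Exact Rate of Private Mean Estimation with Few Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax error of user-level $(\eps,\delta)$-differentially private mean estimation with few users, up to universal constants. Suppose that $n$ users each hold $m$ independent samples from a distribution supported in an unknown unit ball of $\BR^d$. For $\delta\le n^{-2}$, $\frac{C}{\eps}\log\frac1\delta\le n\le\frac d\eps$, and every $m$, the optimal error is
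\[
\Theta\left(\frac{\sqrt d}{\eps n\sqrt m}\left(1+\sqrt{\frac{\log(1/\delta)}{m}}\right)\right),
\]
and it is attained in polynomial time. This rate was previously known only up to logarithmic factors. In particular, once each user has $\log\frac1\delta$ samples, the factor $\sqrt{\log(1/\delta)}$ of the Gaussian mechanism disappears, and $\delta$ affects only the minimum number of users. Our mechanism \emph{subtracts} the scatter of the user means from the covariance of its noise. We also give an inefficient mechanism that tolerates the corruption of $49\%$ of the users and is optimal up to constants when $m\ge\eps n$.
\end{abstract}

\section{Introduction}

User-level differential privacy protects everything that one person contributes to a dataset, whereas item-level privacy protects one record at a time. The difference matters whenever people contribute many records, as a patient does during a long treatment. It is often much easier to collect more records from each participant than to recruit more participants. One would therefore like to know exactly how much can be learned from a small number of users.

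Mean estimation is the basic test case. Esfandiari, Mirrokni, and Narayanan~\cite{EMN} showed that $O(\frac1\eps\log\frac1\delta)$ users suffice in any dimension, and they found the trade-off between users and samples up to logarithmic factors. These factors include powers of $\log\frac1\delta$, which are far from negligible here. When the number $n$ of users is near its minimum, $\log\frac1\delta$ is of order $\eps n$, so the gap between the upper and lower bounds is polynomial in $\eps n$.

The best later bounds that we know for $n\ll d$ still contain the factor $\sqrt{\log(1/\delta)}$ of the Gaussian mechanism. For worst-case data this factor is necessary~\cite{SU}, so it is natural to expect that it is necessary here too. We show that it is not, and we find the exact dependence on all parameters.

\subsection{Problem Formulation and Results}

A dataset $X=\{X_{i,j}\}$ consists of $m$ points of $\BR^d$ for each of $n$ users. Two datasets are \emph{neighboring} if they agree outside the points of a single user.

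\begin{definition}
An algorithm $\mathcal M$ is $(\eps,\delta)$ user-level differentially private if
$\BP[\mathcal M(X)\in E]\le e^\eps\,\BP[\mathcal M(X')\in E]+\delta$
for all neighboring $X,X'$ and all measurable $E$.
\end{definition}

Let $\cP_r$ be the class of distributions on $\BR^d$ supported in some ball of radius $r$. The radius is known and the center is not. Privacy must hold for every dataset. Accuracy is measured by $\|\hat\mu-\mu\|$ when the $X_{i,j}$ are i.i.d.\ from some $\mathcal D\in\cP_r$ with mean $\mu$. Throughout, $\eps,\delta\le\frac13$ and
\[
L=\log\tfrac1\delta .
\]
Norms are Euclidean or operator norms, and $C,c$ denote positive universal constants that may change from line to line.

First, for $\delta\le1/n$ and $n\ge CL/\eps$, we give a polynomial-time algorithm with error
\begin{equation}\label{eq:rate}
O\left(\frac{r\sqrt d}{\eps n\sqrt m}+\frac{r\sqrt{dL}}{\eps nm}+\frac r{\sqrt{\eps nm}}\right)
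\end{equation}
(see Theorem~\ref{thm:main}). The condition $n=\Omega(L/\eps)$ is necessary when $\delta\le\eps^2$~\cite{EMN}. For comparison, the main theorem of~\cite{EMN}, at constant failure probability, gives error
\[
O\left(r\sqrt{\frac dm}\cdot\min\left\{1,\ \frac{\log(d/\delta)\sqrt{L\log(dn)}}{\eps n}\right\}\right)
\]
for $n\le\sqrt d\,L/\eps$. With $n=\Theta(L/\eps)$ users and $L\le\min\{m,d\}$, we improve this from $r\sqrt{d/m}$ to $r\sqrt{d/m}/L$.

Next, we prove that the first two terms of~\eqref{eq:rate} are necessary (see Theorem~\ref{thm:lower}). The third term is at most the first when $n\le d/\eps$, so this settles the rate in that range for every $m$. When $\eps$ is a constant, the third term is the non-private error, so the bounds match for larger $n$ as well (see Corollary~\ref{cor:exact}).

Finally, we allow an adversary to corrupt any fixed fraction $\eta<\frac12$ of the users. A second algorithm then has error
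\[
O_\eta\left(\frac r{\sqrt m}+\frac{r\sqrt d}{\eps n\sqrt m}+\frac{r\sqrt d}{m\sqrt{\eps n}}\right)
\]
(see Theorem~\ref{thm:robust}). This is optimal when $m\ge\eps n$, and for every $m$ when $n=O(L/\eps)$.

Some questions remain. For $\eps=o(1)$ and $n\gg d/\eps$, the last term of~\eqref{eq:rate} exceeds the lower bound, and we do not determine the exact rate there. We also do not determine the robust rate outside the two regimes above. Unlike the algorithm of~\cite{EMN}, our first algorithm does not run in almost linear time, and our second is not efficient.

\subsection{Related Work}

Levy et al.~\cite{Levy} obtained the user-level rate up to logarithmic factors with at least about $\sqrt d/\eps$ users, and~\cite{EMN} removed this requirement. FriendlyCore~\cite{TCKMS} and its adaptation by Asi and Liu~\cite{AL} also work with few users, by removing outliers and then adding Gaussian noise. Agarwal et al.~\cite{AKMMSU} studied heavy-tailed data. Lowy~\cite{Lowy} recently obtained the heavy-tailed rates with $\tilde O(1/\eps)$ users, again up to logarithmic factors and again with the Gaussian mechanism.

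Bounds in which $L$ enters only additively are known when there are at least $d$ individuals, for example for Gaussian means~\cite{BGSUZ,HKMN}. Closest to our setting, Kamath et al.~\cite{KMMMU} give such a bound for user-level learning of discrete distributions, up to other logarithmic factors. Their theorem uses a number of users at least linear in the alphabet size, and they discuss how splitting each user's data can lower this requirement. Our bounds hold for all of $\cP_r$, have no logarithmic slack, and need a number of users independent of $d$.

Our lower bound uses the fingerprinting method~\cite{BUV,KLSU,Nar}, together with the group privacy argument by which Steinke and Ullman~\cite{SU} obtained the factor $\sqrt L$ for worst-case data. We credit the other ideas that we borrow in the next section.

\section{Our Techniques}

\paragraph{Subtracting variance:} Let $x_i$ be the mean of user $i$, rescaled to fluctuate at unit scale. If we release $\sum_ix_i$ plus standard Gaussian noise $g$, the privacy loss of user $i$ is about $\langle g,x_i\rangle$. This is usually $O(1)$, but it reaches $\sqrt L$ with probability about $\delta$. That tail is the source of the factor $\sqrt L$.

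We remove the tail by letting each user \emph{lower} the variance of the noise in its own direction. For $|t|\le1$, the density of $\cN(t,1)$ is everywhere at most a constant times that of $\cN(0,1+t^2)$. So if the noise has covariance $\Gamma-\sum_ix_ix_i^\top$, adding a user raises the probability of any output by at most a constant factor. It may lower probabilities a great deal. However, Ghazi et al.~\cite{GKKMS} observed that subsampling turns such a one-sided guarantee into differential privacy. Data-dependent Gaussian noise appears in earlier work such as~\cite{BGSUZ}, where the noise grows with the empirical covariance instead.

\paragraph{Paying for the subtraction:} The matrix $\Gamma$ must dominate the scatter of the $x_i$ while depending only weakly on each user. We build it from the covariances \emph{within} users. These have the same expectation as the scatter between users, but each is spread over many directions. This is where $m\gtrsim L$ helps. Comparing these two kinds of variance is familiar from learning with untrusted batches~\cite{JO,KMMMU}. We check the domination with a soft version of propose-test-release~\cite{DL}.

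\paragraph{Removing the last logarithms:} Two further steps are needed when $m$ is comparable to $L$. A user's covariance can be large in some direction by chance, so we cap it relative to $\Gamma$ itself. This defines $\Gamma$ by a fixed-point equation similar to that of an $M$-estimator of scatter~\cite{Mar}. We also need a bound on the scatter of the $x_i$ with no logarithmic loss. An inequality of Bandeira, Boedihardjo, and van Handel~\cite{BBvH} shows that few eigenvalues are large, and a potential argument then shows that none are.

\paragraph{Robustness:} Our robust algorithm is an exponential mechanism with the garbage bucket of~\cite{EMN}. Its score is a depth function, as in~\cite{BGSUZ}, related to projection outlyingness~\cite{DG}. We enlarge the depth regions by a ball. Urysohn's inequality bounds their volume from above, and the anti-concentration of honest user means bounds it from below.

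\paragraph{Lower Bound Techniques:} For the first term of~\eqref{eq:rate}, each user simulates its samples from one Gaussian vector. For the second, we hide each Gaussian vector as a rare atom that is seen by about $L/\eps$ users. One fingerprinting lemma handles both cases.

\section{User-Level Private Algorithm}\label{sec:main}

We begin with the statement of our main theorem.

\begin{theorem}\label{thm:main}
Let $\delta\le1/n$ and $n\ge CL/\eps$ for a sufficiently large constant $C$. There is an algorithm with the following properties.
\begin{enumerate}
\item It is $(\eps,\delta)$ user-level differentially private on all datasets.
\item If the samples are i.i.d.\ from $\mathcal D\in\cP_r$, then with probability at least $2/3$,
\[
\|\hat\mu-\mu\|\le Cr\left(\frac{\sqrt d}{\eps n\sqrt m}+\frac{\sqrt{dL}}{\eps nm}+\frac1{\sqrt{\eps nm}}\right).
\]
\item It uses $\mathrm{poly}(n,m,d)$ arithmetic operations.
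\end{enumerate}
\end{theorem}

By scaling, take $r=1$. We may assume $m\ge2$, since for $m=1$ we can merge the users in pairs. Set
\[
\ell=100L,\qquad \beta=C_1\left(1+\frac\ell m\right),\qquad K_0=2e^{10},\qquad p=\frac\eps{10K_0},\qquad N=pn,
\]
where $C_1\ge6$ is a large constant. We will use another large constant $\kappa$. By the choice of $C$, we may assume that $N/\ell$ is as large as needed.

\subsection{A Stable Within-User Covariance}\label{subsec:cov}

With $k=\lfloor m/2\rfloor$, user $i$ computes
\[
x_i=\frac1{\sqrt m}\sum_{j=1}^mX_{i,j},\qquad
A_i=\frac1{2k}\sum_{j=1}^k(X_{i,2j}-X_{i,2j-1})(X_{i,2j}-X_{i,2j-1})^\top .
\]
If $\tr A_i>2$, we replace $A_i$ by $0$. This never happens for data from $\cP_1$. For a set $S$ of users, let $\bar x_S$ be the average of their $x_i$, and put
\[
M_S=\sum_{i\in S}(x_i-\bar x_S)(x_i-\bar x_S)^\top,\qquad G_S=\sum_{i\in S}A_i .
\]

For $A\succeq0$ and $\Gamma\succ0$, define the capped matrix
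\[
h(A,\Gamma)=A^{1/2}\bigl(I+\ell A^{1/2}\Gamma^{-1}A^{1/2}\bigr)^{-1}A^{1/2}=A\bigl(I+\ell\,\Gamma^{-1}A\bigr)^{-1}.
\]
The first formula shows that $h$ is increasing in $\Gamma$. The second shows that $h(BAB^\top,B\Gamma B^\top)=Bh(A,\Gamma)B^\top$ for invertible $B$. Reducing to $\Gamma=I$ gives $0\preceq h(A,\Gamma)\preceq A$ and $h(A,\Gamma)\preceq\Gamma/\ell$. Let
\[
T_S(\Gamma)=\beta I+\sum_{i\in S}h(A_i,\Gamma).
\]
This map is increasing, and its values lie between $\beta I$ and $\beta I+G_S$. Its iterates starting from $\beta I+G_S$ therefore decrease to a fixed point, which we call $\Gamma_S$. By induction over the iterates,
\begin{equation}\label{eq:compare}
0\prec\Gamma\preceq T_S(\Gamma)\quad\Longrightarrow\quad\Gamma\preceq\Gamma_S .
\end{equation}

If the cap removes little in total, then no single user has much influence on $\Gamma_S$.

\begin{lemma}\label{lem:stable}
Suppose that $\beta I+G_S\preceq\frac54\Gamma_S$. For $i\in S$, the matrix $D=\Gamma_S-\Gamma_{S\setminus\{i\}}$ satisfies $0\preceq D\preceq\frac2\ell\Gamma_S$ and $\tr(\Gamma_S^{-1}D)\le1$.
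\end{lemma}

The proof is in Appendix~\ref{app:cov}.

\subsection{The Algorithm and Its Privacy}\label{subsec:priv}

Let $\rho(S)$ be the smallest $\rho\ge0$ for which
\[
|S|\ge(1-\rho)N,\qquad \beta I+G_S\preceq(1+\rho)\Gamma_S,\qquad M_S\preceq\rho\kappa\Gamma_S .
\]
Define the acceptance probability $a(S)=\frac12e^{-\ell\max\{\rho(S)-1/8,\,0\}}$ if $\rho(S)\le\frac14$, and $a(S)=0$ otherwise. Whenever $a(S)>0$, the matrix
\[
\Omega_S=\kappa\Gamma_S-M_S
\]
is positive definite. The procedure is given in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{\textsc{Within-Minus-Between}$(X,\eps,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $x_i$ and $A_i$ for every user $i$.
\For{$\text{round}=1$ to $5$}
\State Form $S$ by including each user independently with probability $p$.
\State With probability $a(S)$, draw $y\sim\cN(\bar x_S,\Omega_S/N^2)$ and \textbf{return} $y/\sqrt m$.
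\EndFor
\State \textbf{return} $\perp$.
\end{algorithmic}
\end{algorithm}

Let $P_S$ be the law of the outcome of one round given $S$, where a round that does not accept has outcome $\perp$. Privacy rests on the following one-sided bound, which we prove in Appendix~\ref{app:priv}.

\begin{lemma}\label{lem:onesided}
For arbitrary data, every $S$, every $i\in S$, and every measurable $E$,
\[
P_S(E)\le K_0\,P_{S\setminus\{i\}}(E)+\delta .
\]
\end{lemma}

\subsection{Accuracy}\label{subsec:acc}

The estimate is a sample mean plus centered noise, so the main task is to show that honest data pass the test. The harder part is the following random matrix bound.

\begin{lemma}\label{lem:spectral}
There are constants $c_0,C>0$ such that the following holds for all $s\ge C$ and $m\ge1$. Let $V_{ij}$, for $i\le s$ and $j\le m$, be i.i.d.\ centered random vectors with
\[
\|V_{ij}\|^2\le\min\left\{\frac1m,\frac{c_0}{\log s}\right\},\qquad m\,\BE V_{ij}V_{ij}^\top\preceq\frac Is .
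\]
Then the matrix whose $i$th column is $\sum_jV_{ij}$ has expected norm at most $C$.
\end{lemma}

\begin{lemma}\label{lem:pass}
Let $S$ be a fixed set of at least $\frac78N$ users whose samples are i.i.d.\ from $\mathcal D\in\cP_1$. Then $\rho(S)\le\frac18$ with probability at least $0.98$.
\end{lemma}

We prove these lemmas and Theorem~\ref{thm:main} in Appendix~\ref{app:acc}.

\section{Robust Algorithm}\label{sec:robust}

In this section, an adversary sees the i.i.d.\ data and then replaces all the samples of up to $\eta n$ users.

\begin{theorem}\label{thm:robust}
Fix $\eta<\frac12$, let $0<\alpha\le\frac13$, and let $n\ge\frac{C_\eta}\eps\log\frac1{\alpha\delta}$. There is an $(\eps,\delta)$ user-level differentially private algorithm such that, for every $\mathcal D\in\cP_r$ and every adversary, with probability at least $1-\alpha$,
\[
\|\hat\mu-\mu\|\le\frac{C_\eta r}{\sqrt m}\left(1+\frac{\sqrt d}{\eps n}+\sqrt{\frac d{\eps nm}}\right).
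\]
\end{theorem}

Take $r=1$ and define $x_i$ as before. Put
\[
\zeta=\frac{1-2\eta}8,\qquad R_0=\frac2{\sqrt\zeta},\qquad K=\frac8{\zeta^{3/2}},\qquad
R=C_\eta'\left(1+\frac{\sqrt d}{\eps n}+\sqrt{\frac d{\eps nm}}\right),
\]
where $C_\eta'$ is large. A unit vector $v$ and a compact interval $J\subset\BR$ \emph{refute} a point $z\in\BR^d$ if
\[
\dist(\langle v,z\rangle,J)>R+K|J| .
\]
Let $f(z)$ be the minimum of $\#\{i:\langle v,x_i\rangle\notin J\}$ over all pairs $(v,J)$ that refute $z$. Let $g$ be the least number of points $x_i$ whose removal leaves a set of diameter at most $2R_0$. Our score is
\[
F(z)=\min\{f(z)-(\eta+3\zeta)n,\ (\eta+2\zeta)n-g\}.
\]
Changing one user changes $F(z)$ by at most $1$. The next two lemmas control the volumes of its level sets. Here $V_R$ is the volume of a ball of radius $R$.

\begin{lemma}\label{lem:outer}
Let $K'=2R_0(2K+1)/\sqrt\zeta$. For every dataset, $\Vol\{F>0\}\le V:=V_R\,e^{K'\sqrt d/R}$. Moreover, if $x_0$ belongs to a subset of at least $(1-\eta-2\zeta)n$ of the points with diameter at most $2R_0$, then $\{F>0\}$ lies within distance $R+K'$ of $x_0$.
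\end{lemma}

\begin{lemma}\label{lem:inner}
With probability at least $1-e^{-c_\eta n}$, the following hold for every corruption. At least $(1-\eta-\zeta)n$ of the $x_i$ lie within distance $R_0$ of $\sqrt m\mu$, and $\Vol\{F\ge\zeta n\}\ge\frac12Ve^{-\eps\zeta n/4}$.
\end{lemma}

The algorithm samples from the measure that has density $e^{\eps F(z)/2}$ on $\{F>0\}$ and an atom of mass $3V/\delta$ at $\perp$, normalized to total mass one. If it draws a point $z$, it returns $z/\sqrt m$. The proofs for this section are in Appendix~\ref{app:robust}.

\section{Lower Bound}\label{sec:lower}

Our lower bound has no logarithmic loss, and it does not require $\delta$ to be small in terms of $d$ or $m$. We prove it in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $\delta\le n^{-2}$, $n\ge CL/\eps$, and $d\ge CL$. Suppose that an $(\eps,\delta)$ user-level differentially private algorithm has error at most $\mathcal E$ with probability at least $2/3$ for every $\mathcal D\in\cP_r$. Then
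\[
\mathcal E\ge cr\left(\frac{\sqrt d}{\eps n\sqrt m}+\frac{\sqrt{dL}}{\eps nm}+\frac1{\sqrt{nm}}\right).
\]
\end{theorem}

The condition $d\ge CL$ is automatic when $CL/\eps\le n\le d/\eps$. Together with Theorem~\ref{thm:main}, this gives the exact rate.

\begin{corollary}\label{cor:exact}
If $\delta\le n^{-2}$ and $CL/\eps\le n\le d/\eps$, then for every $m$ the minimax error over $\cP_r$, at success probability $2/3$, is
\[
\Theta\left(\frac{r\sqrt d}{\eps n\sqrt m}\left(1+\sqrt{\frac Lm}\right)\right).
\]
If $\eps$ is a fixed constant, then the bound of Theorem~\ref{thm:lower} is tight for all $n,m,d,\delta$ to which it applies.
\end{corollary}

Corrupting a constant fraction of the users forces error $\Omega(r/\sqrt m)$ even without privacy~\cite{EMN}. So for fixed $\eta>0$, and under the hypotheses of Theorem~\ref{thm:lower}, Theorem~\ref{thm:robust} is tight when $m\ge\eps n$ or $n=O(L/\eps)$.

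\begin{remark}
The main theorem of~\cite{EMN} also allows weak correlations within a user, namely $\BE\langle X_{i,j}-\mu,X_{i,j'}-\mu\rangle\le r^2/m$ for $j\ne j'$. In that larger model the factor $\sqrt L$ cannot be removed. Indeed, each user may hold $m$ copies of one sample from $\cP_{r/\sqrt m}$. Theorem~\ref{thm:lower} with one sample per user then gives error $\Omega(r\sqrt{dL}/(\eps n\sqrt m))$.
\end{remark}

\appendix

\section{Standard Tools}

We use basic composition and group privacy~\cite{DR}. Running $k$ algorithms that are each $(\eps,\delta)$-private is $(k\eps,k\delta)$-private. An $(\eps,\delta)$-private algorithm is $(k\eps,ke^{k\eps}\delta)$-private with respect to changing $k$ users.

We also use symmetrization, the contraction principle, and Gaussian concentration~\cite{LT}. If $y\sim\cN(0,B)$, then
\begin{equation}\label{eq:mgf}
\BE e^{t\|y\|^2}\le e^{2t\tr B}\qquad\text{for }0\le t\|B\|\le\tfrac14 .
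\end{equation}
Urysohn's inequality~\cite{Sch} states that a compact convex set $Q\subset\BR^d$ has volume at most that of a ball of radius $\BE_v\max_{z\in Q}\langle v,z\rangle$, where $v$ is a uniformly random unit vector.

\begin{theorem}[{\cite[Theorem 7.2.1 and Corollary 7.3.2]{Tropp}}]\label{thm:tropp}
Let $W$ be a sum of independent positive semidefinite matrices of norm at most $b$. Suppose that $\BE W\preceq\nu I$, and put $d_*=2+2\tr(\BE W)/\nu$. Then:
\begin{enumerate}
\item[(a)] $\BE\|W\|\le2\nu+b\log d_*$.
\item[(b)] $\BP[\|W\|\ge t]\le d_*(e\nu/t)^{t/b}$ for $t\ge\nu+b$.
\item[(c)] $\BE\|W-\BE W\|\le C(\sqrt{\nu b\log d_*}+b\log d_*)$.
\end{enumerate}
\end{theorem}

To obtain this form, append a zero row and column, and use $\BE W\oplus\nu$ and $b(\BE W\oplus\nu)$ as the upper bounds on the mean and the variance. In particular, if $\nu=1/s$, $\tr\BE W\le1$, and $s$ is large, then (b) gives
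\begin{equation}\label{eq:spread}
\BP[\|W\|>\gamma]\le(2+2s)(e/\sqrt s)^{12}\le s^{-4},\qquad\text{where }\gamma=\max\{12b,s^{-1/2}\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.7 and Lemma 2.5]{BBvH}}]\label{thm:bbvh}
Let $H$ be a symmetric $k\times k$ matrix with centered, jointly Gaussian entries. Let $\sigma^2=\|\BE H^2\|$, and let $v^2$ be the norm of the covariance matrix of its $k^2$ entries. Then for every integer $q\ge1$,
\[
\left(\tfrac1k\BE\tr H^{2q}\right)^{1/2q}\le2\sigma+2q^{3/4}\sqrt{\sigma v}.
\]
\end{theorem}

\section{Missing Proofs: Algorithms}

\subsection{Omitted Proofs from Subsection~\ref{subsec:cov}}\label{app:cov}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Write $S'=S\setminus\{i\}$. Since $\Gamma_{S'}=T_{S'}(\Gamma_{S'})\preceq T_S(\Gamma_{S'})$, property~\eqref{eq:compare} gives $D\succeq0$.

Conjugate all matrices, including the term $\beta I$, by $\Gamma_S^{-1/2}$, so that $\Gamma_S$ becomes $I$. Let $h_j=h(A_j,I)=A_j(I+\ell A_j)^{-1}$. Comparing eigenvalues gives $\ell h_j^2\preceq A_j-h_j$. By the fixed-point equation and the hypothesis,
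\[
\ell\sum_{j\in S}h_j^2\preceq\sum_{j\in S}(A_j-h_j)\preceq\tfrac14I .
\]

Let $\frac12I\preceq\Gamma\preceq I$. We apply the inequality $(P+E)^{-1}\succeq P^{-1}-P^{-1}EP^{-1}$ with $P=I+\ell A_j$ and $E=\ell A_j^{1/2}(\Gamma^{-1}-I)A_j^{1/2}\succeq0$. It gives
\[
h_j-h(A_j,\Gamma)\preceq\ell h_j(\Gamma^{-1}-I)h_j\preceq2\ell h_j(I-\Gamma)h_j .
\]
Summing over $j\in S'$ and using $T_S(I)=I$, we get
\begin{equation}\label{eq:contract}
I-T_{S'}(\Gamma)\preceq h_i+2\ell\sum_{j\in S'}h_j(I-\Gamma)h_j .
\end{equation}

First take $\Gamma=(1-2/\ell)I$. The right side of~\eqref{eq:contract} is at most $\frac1\ell I+\frac1\ell I$, so $\Gamma\preceq T_{S'}(\Gamma)$. By~\eqref{eq:compare}, $D\preceq\frac2\ell I$.

We may therefore take $\Gamma=\Gamma_{S'}=I-D$. The trace of~\eqref{eq:contract} gives $\tr D\le\tr h_i+\frac12\tr D$. In the original coordinates, this says that $\tr(\Gamma_S^{-1}D)\le2\tr(\Gamma_S^{-1}A_i)\le4/\beta\le1$.
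\end{proof}

\subsection{Omitted Proofs from Subsection~\ref{subsec:priv}}\label{app:priv}

\begin{proof}[Proof of Lemma~\ref{lem:onesided}]
Write $S'=S\setminus\{i\}$ and $\rho=\rho(S)$. Since $P_S(\perp)\le1\le2P_{S'}(\perp)$, it suffices to consider $E\subset\BR^d$. If $\rho>\frac14-\frac3\ell$, then $P_S(E)\le a(S)\le e^{3-\ell/8}\le\delta$. So assume that $\rho\le\frac14-\frac3\ell$, in which case Lemma~\ref{lem:stable} applies.

\emph{The acceptance probability.} We have $G_{S'}\preceq G_S$, $M_{S'}\preceq M_S$, $\Gamma_{S'}\succeq(1-2/\ell)\Gamma_S$, and $N\ge\ell$. Also $(1+\rho)/(1-2/\ell)\le1+\rho+3/\ell$. Hence $\rho(S')\le\rho+3/\ell\le\frac14$, and so $a(S)\le e^3a(S')$.

\emph{The shift in the mean.} Let $s=|S|$ and $z=\sqrt{s/(s-1)}\,(x_i-\bar x_S)$. Then
\[
M_S=M_{S'}+zz^\top,\qquad N(\bar x_S-\bar x_{S'})=\theta z,\qquad\text{where }\theta=\frac N{\sqrt{s(s-1)}}\le2 .
\]
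After a common affine map, the two Gaussians to be compared are $\cN(\theta z,\Omega_S)$ and $\cN(0,\Omega_{S'})$. We pass through $\cN(0,\tilde\Omega)$, where
\[
\tilde\Omega=\Omega_S+zz^\top=\Omega_{S'}+\kappa D .
\]
Since $\Omega_S\succeq\frac34\kappa\Gamma_S\succeq M_S\succeq zz^\top$, the number $t=\|\Omega_S^{-1/2}z\|$ is at most $1$. After whitening by $\Omega_S$, the laws $\cN(\theta z,\Omega_S)$ and $\cN(0,\tilde\Omega)$ differ in only one coordinate $y$. Their density ratio is
\[
\sqrt{1+t^2}\,\exp\left(-\frac{(y-\theta t)^2}2+\frac{y^2}{2(1+t^2)}\right)\le\sqrt2\,e^{\theta^2/2}\le\sqrt2\,e^2 .
\]
Here we used $y^2\le(1+t^2)\bigl((y-\theta t)^2+\theta^2\bigr)$, which is the Cauchy--Schwarz inequality.

\emph{The change in $\Gamma$.} Let $\lambda_j$ be the eigenvalues of $\tilde\Omega^{-1/2}\kappa D\tilde\Omega^{-1/2}$. As $\tilde\Omega\succeq\frac34\kappa\Gamma_S$, Lemma~\ref{lem:stable} gives $0\le\lambda_j\le3/\ell$ and $\sum_j\lambda_j\le2$. Under $\cN(0,\tilde\Omega)$, the log-density ratio of $\cN(0,\tilde\Omega)$ to $\cN(0,\Omega_{S'})$ is distributed as
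\[
\frac12\sum_j\left(\log(1-\lambda_j)+\frac{\lambda_jg_j^2}{1-\lambda_j}\right)\le\sum_j\lambda_jg_j^2,
\]
with $g_j$ independent standard Gaussians. By~\eqref{eq:mgf} with parameter $\ell/12$, this exceeds $5$ with probability at most $e^{-\ell/12}$.

Combining the three steps,
\[
P_S(E)\le\sqrt2\,e^{10}P_{S'}(E)+\sqrt2\,e^{2-\ell/12}\le K_0P_{S'}(E)+\delta .\qedhere
\]
\end{proof}

\subsection{Omitted Proofs from Subsection~\ref{subsec:acc}}\label{app:acc}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
Take $c_0=1/200$ and $b=\min\{1/m,c_0/\log s\}$. Let $Y$ have columns $y_i=\sum_jg_{ij}V_{ij}$, where the $g_{ij}$ are independent standard Gaussians. By symmetrization and the comparison of signs with Gaussians, it suffices to show that $\BE\|Y\|\le C$. Given the $V_{ij}$, the columns are independent, with
\[
y_i\sim\cN(0,B_i),\qquad B_i=\sum_jV_{ij}V_{ij}^\top,\qquad\tr B_i\le1 .
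\]

Suppose first that $m\ge s^2$. Theorem~\ref{thm:tropp}(a), applied to $B_1\oplus\dots\oplus B_s$, gives $\BE\max_i\|B_i\|\le3/s$. Given the $V_{ij}$ and a unit vector $w\in\BR^s$, the variable $\|Yw\|$ has mean at most $1$ and is subgaussian with variance proxy $\max_i\|B_i\|$. Taking the maximum over a $\frac12$-net of size $5^s$ gives $\BE\|Y\|\le C$.

From now on, $m<s^2$. Put $\theta=\log s$ and $\gamma=\max\{12b,s^{-1/2}\}$, so that $\gamma\le1/(16\theta)$.

\emph{Step 1: few eigenvalues are large.} By~\eqref{eq:spread} and Theorem~\ref{thm:tropp}(b), with probability at least $1-s^{-2}$ we have $\max_i\|B_i\|\le\gamma$ and $\|\sum_iB_i\|\le9$. Fix such $V_{ij}$ and restrict to their span. The matrix
\[
H=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix}
\]
has at most $2sm$ rows, and its parameters in Theorem~\ref{thm:bbvh} satisfy $\sigma\le3$ and $v^2\le2\gamma$. Let $q=\lceil\log(4m\theta)\rceil$. We have $q\le C\log\max\{m,\theta\}$, $q\le C\log s$, and $\gamma\le12/\max\{m,\theta\}+s^{-1/2}$. Hence $q^3\gamma\le C$, and Theorem~\ref{thm:bbvh} gives
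\[
\BE\tr H^{2q}\le2sm\,C_0^{2q}
\]
for a universal $C_0$. The expected number of singular values of $Y$ above $eC_0$ is thus at most $2sme^{-2q}\le s/(2\theta)$. So the $(\lfloor s/\theta\rfloor+1)$st largest singular value is at most $eC_0$ with probability at least $\frac12$.

This singular value and each $\|y_i\|$ are $\sqrt\gamma$-Lipschitz functions of $(g_{ij})$. By Gaussian concentration, the former exceeds $eC_0+1$ with probability at most $e^{-1/(2\gamma)}\le s^{-8}$. The same bound applies to the event $\|y_i\|>2$.

Let $u=(eC_0+1)^2$ and $M_t=\sum_{i\le t}y_iy_i^\top$. Let $\mathcal G_t$ be the event that $M_t$ has at most $s/\theta$ eigenvalues above $u$, and that $\|B_i\|\le\gamma$ and $\|y_i\|\le2$ for all $i\le t$. These events decrease with $t$. Removing the conditioning on the $V_{ij}$, we have shown that $\BP[\mathcal G_s]\ge1-2s^{-2}$.

\emph{Step 2: no eigenvalue is large.} Define $\Phi(M)=\tr(e^{\theta M}-I)$, which is increasing in $M$. Fix $t$ and condition on the first $t-1$ columns and their summands, assuming $\mathcal G_{t-1}$. Write $M=M_{t-1}$, $y=y_t$, and $B=B_t$. Let $P$ project onto the eigenvectors of $M$ with eigenvalues above $u$, and let $Q=I-P$. Since $yy^\top\preceq2Pyy^\top P+2Qyy^\top Q$,
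\[
\Phi(M_t)\le\Phi(PMP+2Pyy^\top P)+\Phi(QMQ+2Qyy^\top Q).
\]
On $\mathcal G_t$ the last matrix has norm at most $u+8$. By interlacing, the last term is at most $\Phi(QMQ)+s^{u+8}$. For the other term, we use the Golden--Thompson inequality on the range of $P$, and the bound $e^{2\theta zz^\top}\preceq I+2\theta e^{2\theta\|z\|^2}zz^\top$ with $z=Py$. Thus, on $\mathcal G_t$,
\begin{equation}\label{eq:potential}
\Phi(M_t)\le\Phi(M)+s^{u+8}+2\theta e^{2\theta\|Py\|^2}\,y^\top Pe^{\theta M}Py .
\end{equation}

Let $w$ be a unit vector. If $\|B\|\le\gamma$, then Cauchy--Schwarz and~\eqref{eq:mgf} give
\[
\BE\bigl[e^{2\theta\|Py\|^2}\langle w,y\rangle^2\bigm|V_{t1},\dots,V_{tm}\bigr]\le\sqrt3\,e^{4\theta\tr PB}\,w^\top Bw .
\]
Since $4\theta b\le1$ and $P$ has rank at most $s/\theta$,
\[
\BE e^{4\theta\|PV_{tj}\|^2}\le1+8\theta\,\BE\|PV_{tj}\|^2\le1+8/m .
\]
Expanding $w^\top Bw=\sum_j\langle w,V_{tj}\rangle^2$ and using independence, we obtain
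\[
\BE\bigl[e^{4\theta\tr PB}\,w^\top Bw\bigr]\le\frac es\left(1+\frac8m\right)^{m-1}\le\frac{e^9}s .
\]

We apply this to the eigenvectors of $M$ in the range of $P$, and note that $\tr(Pe^{\theta M})\le2\Phi(M)$. By~\eqref{eq:potential}, the numbers $\phi_t=\BE[\Phi(M_t)\mathbf 1_{\mathcal G_t}]$ satisfy
\[
\phi_t\le(1+C_2\theta/s)\,\phi_{t-1}+s^{u+8}
\]
for a universal $C_2$. As $\phi_0=0$, we get $\phi_s\le s^{C_2+u+9}$. By Markov's inequality and Step 1, $\|Y\|^2\le C_2+u+12$ with probability at least $1-3s^{-2}$. Since $\BE\|Y\|^2\le s$, Cauchy--Schwarz shows that the remaining event contributes at most $\sqrt{3/s}$ to $\BE\|Y\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
Let $s=|S|$, let $\Sigma$ be the covariance of $\mathcal D$, and put $\Gamma_0=\beta I+s\Sigma$. We have $\BE A_i=\Sigma$, $\tr\Sigma\le1$, and $\log s\le\log n\le\ell$.

Conjugate by $\Gamma_0^{-1/2}$, and keep the same names for the conjugated $A_i$ and $G_S$. Each $A_i$ is now a sum of independent positive semidefinite matrices of norm at most
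\[
b=\frac6{m\beta}=\frac6{C_1(m+\ell)} .
\]
Its mean $\Sigma'$ satisfies $\Sigma'\preceq I/s$ and $\tr\Sigma'\le1$. By Theorem~\ref{thm:tropp}(c), $\BE\|G_S-\BE G_S\|\le C\sqrt{b\ell}$.

Next, let $E_i=A_i-h(A_i,I/2)$. Then $0\preceq E_i\preceq A_i$ and $E_i\preceq2\ell A_i^2$. Moreover, $\BE A_i^2\preceq\Sigma'^2+b\Sigma'$. Therefore
\[
\sum_i\BE E_i\preceq\nu I,\qquad\text{where }\nu=2\ell(1/s+b).
\]
By~\eqref{eq:spread}, all the $A_i$ have norm at most $\gamma=\max\{12b,s^{-1/2}\}$, except with probability $s^{-3}$. Theorem~\ref{thm:tropp}(a) gives
\[
\BE\Bigl\|\sum_iE_i\mathbf 1\{\|A_i\|\le\gamma\}\Bigr\|\le2\nu+\gamma\log(2+2s^2).
\]
Both expectations are arbitrarily small when $C_1$ and $N/\ell$ are large. So with probability at least $0.99$, both $\|G_S-\BE G_S\|$ and $\|\sum_iE_i\|$ are at most $\frac1{30}$.

Return to the original coordinates. On this event,
\[
\beta I+G_S\preceq\tfrac{31}{30}\Gamma_0,\qquad
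T_S\bigl(\tfrac{28}{30}\Gamma_0\bigr)\succeq T_S\bigl(\tfrac12\Gamma_0\bigr)\succeq\tfrac{28}{30}\Gamma_0 .
\]
By~\eqref{eq:compare}, $\Gamma_S\succeq\frac{28}{30}\Gamma_0$, and hence $\beta I+G_S\preceq\frac98\Gamma_S$.

Finally, the vectors $V_{ij}=\Gamma_0^{-1/2}(X_{i,j}-\mu)/\sqrt m$ have $\|V_{ij}\|^2\le b$, so they satisfy the hypotheses of Lemma~\ref{lem:spectral} for large $C_1$. By that lemma and Markov's inequality, with probability at least $0.99$,
\[
M_S\preceq\sum_{i\in S}(x_i-\sqrt m\mu)(x_i-\sqrt m\mu)^\top\preceq C\Gamma_0 .
\]
For a large enough constant $\kappa$, the right side is at most $\kappa\Gamma_S/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Privacy.} We follow the subsampling argument of~\cite{GKKMS}. Let $X$ and $X'$ differ in user $i$. One round has law $(1-p)Q_0+pQ_1$ on $X$ and law $(1-p)Q_0+pQ_1'$ on $X'$, where $Q_0$ is the common law given $i\notin S$. Averaging Lemma~\ref{lem:onesided} over the choice of the other users gives $Q_1(E)\le K_0Q_0(E)+\delta$. Hence
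\[
(1-p)Q_0(E)+pQ_1(E)\le\left(1+\frac{pK_0}{1-p}\right)\bigl((1-p)Q_0(E)+pQ_1'(E)\bigr)+p\delta .
\]
Each round is thus $(\eps/5,p\delta)$-private, and the five rounds together are $(\eps,\delta/2)$-private.

\emph{Accuracy.} In each round, $\frac78N\le|S|\le2N$ with probability at least $0.99$. Given such an $S$, Lemma~\ref{lem:pass} applies, and $\BE\|\bar x_S-\sqrt m\mu\|^2\le1/|S|$. When $\rho(S)\le\frac18$, the noise has expected squared norm at most
\[
\frac{\kappa\tr\Gamma_S}{N^2}\le\frac{\kappa(\beta d+4N)}{N^2}.
\]
Think of $y$ as drawn before the acceptance coin is tossed. By Markov's inequality, with probability at least $0.95$ a round has $a(S)=\frac12$ and
\[
\|y-\sqrt m\mu\|\le C\left(\frac{\sqrt{\beta d}}N+\frac1{\sqrt N}\right).
\]
This holds in all five rounds, and some round accepts, with probability at least $\frac34\cdot\frac{31}{32}>0.72$. Substituting the values of $\beta$ and $N$ gives the stated bound.

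\emph{Running time.} Apart from standard linear algebra and Gaussian sampling, we only need to compute $\Gamma_S$. If $\Gamma\preceq(1+t)\Gamma_S$, then $h(A_i,\Gamma)\preceq(1+t)h(A_i,\Gamma_S)$. Using $\Gamma_S\preceq(\beta+2n)I$, we get
\[
T_S(\Gamma)\preceq(1+t)\Gamma_S-t\beta I\preceq\bigl(1+t(1-1/n)\bigr)\Gamma_S .
\]
The first iterate has $t\le n$. So $O(n\log(nd/\delta))$ iterations give relative error $(\delta/nd)^{10}$. Using this approximation changes the output law by at most $\delta/10$ in total variation; note that the jump of $a(S)$ at $\rho=\frac14$ is below $\delta^{12}$. The slack in the privacy and accuracy bounds absorbs this change.
\end{proof}

\subsection{Omitted Proofs from Section~\ref{sec:robust}}\label{app:robust}

In this subsection, constants may depend on $\eta$.

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
We may assume that $\{F>0\}$ is nonempty. Then $g<(\eta+2\zeta)n$, so a subset $U$ as in the statement exists. Fix any such $U$ and any $x_0\in U$. For a unit vector $v$, put
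\[
\sigma(v)^2=\frac1n\sum_{x\in U}\langle v,x-x_0\rangle^2 .
\]
By Chebyshev's inequality, the interval with center $\langle v,x_0\rangle$ and radius $\sigma(v)/\sqrt\zeta$ misses at most $(\eta+3\zeta)n$ of the $n$ projections. So it does not refute any $z$ with $F(z)>0$. All such $z$ therefore satisfy
\[
\langle v,z-x_0\rangle\le R+(2K+1)\sigma(v)/\sqrt\zeta\qquad\text{for every unit }v .
\]
The bound on the distance follows from $\sigma(v)\le2R_0$. Since $\BE_v\sigma(v)\le2R_0/\sqrt d$, Urysohn's inequality bounds the volume by $V_R\bigl(1+K'/(R\sqrt d)\bigr)^d\le V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Translate so that $\mu=0$, and let $x_i^*$ be the points before corruption. Since $\BE\|x_i^*\|^2\le1$, with probability $1-e^{-cn}$ at most $\zeta n/2$ of them have norm above $R_0$. This gives the first claim, and we work on this event.

\emph{Step 1: heavy intervals are long or near the origin.} Let $\lambda=C(n^{-1/2}+m^{-1/2})$. We claim that with probability $1-e^{-cn}$, for all $u\in\BR^d$ and all compact intervals $J$,
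\begin{equation}\label{eq:interval}
\#\{i:\langle u,x_i^*\rangle\in J\}\ge\zeta n\quad\Longrightarrow\quad\dist(0,J)\le K|J|+\lambda\|u\| .
\end{equation}
By homogeneity, take $\|u\|=1$. Let $\sigma$ be the standard deviation of $\langle u,x_1^*\rangle$, and suppose that this variable lies in an interval $J'$ with probability at least $\zeta/4$. Chebyshev's inequality gives $\dist(0,J')\le2\sigma/\sqrt\zeta$. The summands $\langle u,X_{1,j}\rangle$ are bounded by $2$. So if $\sigma>0$, the Berry--Esseen theorem gives $\zeta/4\le(|J'|+4/\sqrt m)/\sigma$. In either case,
\begin{equation}\label{eq:population}
\dist(0,J')\le K\bigl(|J'|+4/\sqrt m\bigr).
\end{equation}

To pass to the sample, replace $J$ by $J\cap[-R_0,R_0]$. This interval still contains $\zeta n/2$ projections, and the conclusion for it implies the conclusion for $J$. Let $t=C'/\sqrt n\le1$, and consider the functions
\[
x\mapsto\max\{0,\,1-\dist(\langle u,x\rangle,J)/t\}.
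\]
Each is a difference of two functions $\varphi((\langle u,x\rangle-a)/t)$, where $\varphi$ clips to $[0,1]$ and $|a|\le R_0+1$. By symmetrization and contraction, the largest deviation between their sample and population means has expectation at most $C/(t\sqrt n)$. This is at most $\zeta/8$ for large $C'$. By the bounded differences inequality, the deviation is at most $\zeta/4$ with probability $1-e^{-cn}$. On that event, $J'=J+[-t,t]$ has probability at least $\zeta/4$, and~\eqref{eq:population} gives~\eqref{eq:interval}.

\emph{Step 2: the volume.} Let $t'=2R_0/\sqrt{\zeta d}$. Call a unit vector $w$ \emph{typical} if $|\langle w,x_i^*\rangle|>t'$ for at most $\zeta n$ indices $i$. For a random $w$, the expected number of such indices with $\|x_i^*\|\le R_0$ is at most $\zeta n/4$. So at least half of the sphere is typical. Put
\[
\Delta=\lambda^2/R+(2K+1)t',
\]
which is at most $R/2$ when $C_\eta'$ is large.

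Let $z=yw$, with $w$ typical and $0\le y\le R-\Delta$. Suppose that $J$ contains at least $(\eta+2\zeta)n$ of the observed projections $\langle v,x_i\rangle$. We show that $(v,J)$ does not refute $z$. Replacing $(v,J)$ by $(-v,-J)$ if needed, assume that $\langle v,w\rangle\ge0$. Put $u=v-w$, so that $\langle v,w\rangle=1-\|u\|^2/2$. The interval $J+[-t',t']$ contains at least $\zeta n$ of the numbers $\langle u,x_i^*\rangle$. By~\eqref{eq:interval},
\begin{align*}
\dist(\langle v,z\rangle,J)
&\le(R-\Delta)\left(1-\frac{\|u\|^2}2\right)+\lambda\|u\|+(2K+1)t'+K|J|\\
&\le R-\Delta+\frac{\lambda^2}{2(R-\Delta)}+(2K+1)t'+K|J|\ \le\ R+K|J| .
\end{align*}
Hence $f(z)\ge(1-\eta-2\zeta)n$. Since also $g\le(\eta+\zeta)n$, we get $F(z)\ge\zeta n$.

These points $z$ fill a volume of at least
\[
\tfrac12V_R(1-\Delta/R)^d\ge\tfrac12V_R\,e^{-2d\Delta/R}\ge\tfrac12V\exp\left(-\frac{2d\lambda^2}{R^2}-\frac{C\sqrt d}R\right).
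\]
For large $C_\eta'$, the last exponent is at least $-\eps\zeta n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $\nu_X$ be the unnormalized measure on input $X$, and let $Z_X\ge3V/\delta$ be its total mass. Consider a neighboring dataset $X'$. Any point with $F_X(z)>0\ge F_{X'}(z)$ has $F_X(z)\le1$, and such points have volume at most $V$ by Lemma~\ref{lem:outer}. Therefore
\[
\nu_X(E)\le e^{\eps/2}\bigl(\nu_{X'}(E)+V\bigr)\qquad\text{for every }E.
\]
By symmetry, $Z_{X'}\le e^{\eps/2}(1+\delta/3)Z_X$. It follows that
\[
\frac{\nu_X(E)}{Z_X}\le e^\eps\,\frac{\nu_{X'}(E)}{Z_{X'}}+(e^\eps+e^{\eps/2})\frac\delta3\le e^\eps\,\frac{\nu_{X'}(E)}{Z_{X'}}+\delta .
\]

On the event of Lemma~\ref{lem:inner}, we have $Z_X\ge\frac12Ve^{\eps\zeta n/4}$. The output is then $\perp$ with probability at most $(6/\delta)e^{-\eps\zeta n/4}\le\alpha/2$. By Lemma~\ref{lem:outer}, any other outcome $z$ lies within distance $R+K'+R_0=O(R)$ of $\sqrt m\mu$. The event of Lemma~\ref{lem:inner} fails with probability at most $\alpha/2$, which completes the proof.
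\end{proof}

\section{Missing Proofs: Lower Bounds}\label{app:lower}

We use the following form of the Gaussian fingerprinting argument.

\begin{lemma}\label{lem:finger}
Let $\xi\sim\cN(0,\tau^2I_d)$, and given $\xi$, let $Y_1,\dots,Y_J$ be i.i.d.\ $\cN(\xi,I_d)$. Let $\mathcal A$ be $(\eps_0,\delta_0)$-private with respect to changing one $Y_j$. Suppose that $\|\mathcal A(Y)-\xi\|\le a$ with probability at least $\frac12$, where $0<a\le\tau\sqrt d/4$. If $T>0$ and $\omega=2e^{\eps_0-T^2/2}+\delta_0$ satisfy $J\omega\le10^{-3}$, then
\[
\frac d{8a}\le J\left(\min\{T,\ \sinh\eps_0+2T\delta_0\}+\sqrt\omega+JT\omega\right).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto the ball of radius $a$ about the origin. Put
\[
w=\pi(\mathcal A(Y)-\xi),\qquad Z_j=\langle w,Y_j-\xi\rangle/a,\qquad Z=\sum_jZ_j .
\]
Given $Y$ and $\mathcal A(Y)$, we can write $\xi=\bar\xi+\sigma g$ with $g$ standard Gaussian, where $\sigma^{-2}=J+\tau^{-2}$ and $\bar\xi=\sigma^2\sum_jY_j$. Then
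\[
aZ=-\langle w,g\rangle/\sigma+\langle w,\xi\rangle/\tau^2 .
\]
The second term has $L^2$ norm at most $a\sqrt d/\tau\le d/4$. By Gaussian integration by parts, the first term has mean $\BE(\operatorname{div}\pi)(\mathcal A(Y)-\xi)$. This is at least $d/2$, because $\operatorname{div}\pi$ is nonnegative and equals $d$ inside the ball. So $\BE Z\ge d/(4a)$.

Moreover, $w$ is within distance $\sigma\|g\|$ of $\pi(\mathcal A(Y)-\bar\xi)$, which is independent of $g$. Hence
\[
\|aZ\|_{L^2}\le a/\sigma+\sqrt3\,d+d/4\le a\sqrt J+3d .
\]

Let $\tilde Z_j$ be defined like $Z_j$, except that $\mathcal A$ is run with $Y_j$ replaced by a fresh sample. It is a mixture of centered Gaussians of variance at most $1$. The laws of $Z_j$ and $\tilde Z_j$ are $(\eps_0,\delta_0)$-indistinguishable, so $\BP[|Z_j|>T]\le\omega$. Let $\bar Z_j$ be $Z_j$ clipped to $[-T,T]$. Comparing its positive and negative parts with those of the clipped $\tilde Z_j$, we get
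\[
\BE\bar Z_j\le\min\{T,\ \sinh\eps_0+2T\delta_0\}.
\]
We have $Z=\sum_j\bar Z_j$ outside an event of probability at most $J\omega$. By Cauchy--Schwarz,
\[
\frac d{4a}\le\sum_j\BE\bar Z_j+\left(\sqrt J+\frac{3d}a\right)\sqrt{J\omega}+J^2T\omega .
\]
The lemma follows because $3\sqrt{J\omega}\le\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $r=1$, and treat an output $\perp$ as $0$. By the hypotheses, $n$, $L$, and $d$ are all large, and $\log n\le d$. The bound $\mathcal E\ge c/\sqrt{nm}$ is the classical two-point bound for a coin and does not use privacy. We prove the other two bounds separately, each time applying Lemma~\ref{lem:finger} with $T=2\sqrt L$.

\emph{The first term.} Take $J=n$ and $\tau=\sqrt d$. User $i$ draws standard Gaussian vectors $g_{i1},\dots,g_{im}$ with average $\bar g_i$, and forms
\[
X'_{i,j}=Y_i+\sqrt m\,(g_{ij}-\bar g_i).
\]
Given $\xi$, these vectors are i.i.d.\ $\cN(\xi,mI)$. We make them bounded in one of two ways.

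If $m\le d^2$, run the estimator on $X'_{i,j}/(3\sqrt{dm})$. Each of these vectors is within distance $1$ of its mean except with probability $e^{-2d}$, and $nme^{-2d}\le0.01$. So the data are within total variation distance $0.01$ of an i.i.d.\ sample from the law conditioned on that ball. The conditioned law is in $\cP_1$ and has the same mean. We output $3\sqrt{dm}\,\hat\mu$.

If $m>d^2$, run the estimator on $\operatorname{sign}(X'_{i,j})/\sqrt d$, with the sign taken coordinatewise. The $k$th coordinate of the mean is $\psi(\xi_k/\sqrt m)/\sqrt d$, where $\psi(t)=2\BP[\cN(0,1)\le t]-1$. With probability at least $0.99$, all $|\xi_k|$ are at most $d\le\sqrt m$. Also $\psi'\ge\frac13$ on $[-1,1]$. We project each coordinate of $\sqrt d\,\hat\mu$ onto $\psi([-1,1])$, apply $\psi^{-1}$, and multiply by $\sqrt m$.

In both cases we obtain an $(\eps,\delta)$-private estimator of $\xi$ with error at most $a=3\sqrt{dm}\,\mathcal E$, with probability at least $\frac12$. Here $\omega\le2\delta\le2n^{-2}$, so $n\omega\le10^{-3}$ and
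\[
2T\delta+\sqrt\omega+nT\omega\le20\sqrt L/n\le\eps .
\]
By Lemma~\ref{lem:finger}, either $a>d/4$ or $d/(8a)\le3\eps n$. Either way, $\mathcal E\ge\sqrt d/(72\eps n\sqrt m)$.

\emph{The second term.} We may assume that $m\le L$, since otherwise the first term is larger. Put
\[
k=\left\lfloor\frac L{8\eps}\right\rfloor,\qquad
J^*=\left\lceil\frac{e^{17}nm}k\right\rceil,\qquad
J=\min\left\{J^*,\left\lceil\sqrt{d/L}\right\rceil\right\}.
\]
Then $L/(16\eps)\le k\le n$ and $Jk\le CnL\le CL\delta^{-1/2}$. Take $\tau=\sqrt d$ if $J=J^*$, and $\tau=1$ otherwise. Let $\mathcal D_Y$ put mass $1/J^*$ on each point $Y_j/(5\sqrt d)$, and the remaining mass, if any, on the origin.

Write $\bar Y$ for the average of the $Y_j$. With probability at least $0.99$, we have $\|\bar Y-\xi\|\le3\sqrt{d/J}$, all the $Y_j$ are within $3\sqrt d$ of $\xi$, and $\|\xi\|\le2\sqrt d$ if $\tau=1$. On this event $\mathcal D_Y\in\cP_1$. Its mean is $J\bar Y/(5J^*\sqrt d)$.

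The algorithm $\mathcal A$ draws the labels of $nm$ samples from $\mathcal D_Y$, independently of $Y$. If some label $j$ occurs more than $k$ times, it outputs $0$. This has probability at most
\[
J\left(\frac{enm}{kJ^*}\right)^k\le Je^{-16k}\le J\delta\le0.01 .
\]
Otherwise it runs the estimator on these samples and outputs $5J^*\sqrt d\,\hat\mu/J$. With probability at least $\frac12$, its error is at most
\[
a=\frac{5J^*\sqrt d\,\mathcal E}J+3\sqrt{\frac dJ}.
\]

Changing one $Y_j$ affects at most $k$ users. By group privacy, $\mathcal A$ is $(L/8,k\delta^{7/8})$-private. Consequently $J\omega\le2Jk\delta^{7/8}\le CL\delta^{3/8}\le10^{-3}$, and Lemma~\ref{lem:finger} gives
\[
a\ge\min\left\{\frac{\tau\sqrt d}4,\ \frac d{48J\sqrt L}\right\}=\frac d{48J\sqrt L}.
\]
For the equality when $\tau=1$, we used $J\ge\sqrt{d/L}$.

Finally, $JL\le2\sqrt{dL}$ and $d\ge CL$, so the term $3\sqrt{d/J}$ is at most half of this lower bound. We conclude that
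\[
\mathcal E\ge\frac{\sqrt{d/L}}{480\,J^*}\ge\frac{c\sqrt{dL}}{\eps nm}.\qedhere
\]
\end{proof}

\end{document}
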